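\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Divisor sums over incomplete norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given of Blomer's asymptotic formula for $\tau_k$ along an incomplete norm form of degree $k$ in $k-1$ variables. It applies to every number field of degree $k \geq 3$ and yields a smaller error term.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau_k(n)$ be the number of ordered factorizations $n = n_1 \cdots n_k$. To sum $\tau_k$ over a sequence of integers of size $X^k$ by Dirichlet's method, one fixes all factors except the largest and counts the terms of the sequence divisible by their product. That product can be as large as $X^{k-1}$. If the sequence has only about $X^{k-1}$ terms, one can hope for such a count as long as the modulus stays a little below $X^{k-1}$. This leaves out the \emph{balanced} factorizations, in which every $n_i$ is close to $X$. We show that a simple combinatorial argument disposes of them.

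Let $K$ be a number field of degree $k \geq 3$ with integral basis $\omega_1 = 1, \omega_2, \ldots, \omega_k$, and put
$$f(\mathbf{x}) := N_{K/\Q}(x_1\omega_1 + \cdots + x_{k-1}\omega_{k-1}).$$
Let $\mathcal{R} \subseteq \R^{k-1}$ be a bounded\footnote{Boundedness is assumed tacitly in \cite{Bl}, see the proof of Lemma 1 there. It cannot be omitted: if $K = \Q(\sqrt{2}, i)$, $\omega_2 = \sqrt{2}$, $\mathcal{R} = f^{-1}([1,2])$ and $X \in \N$, then Pell's equation makes $\mathcal{M}(\mathcal{R}_X)$ infinite.} region with $f(\mathcal{R}) \subseteq [1,2]$ whose boundary is piecewise smooth, or more generally is covered by finitely many Lipschitz images of $[0,1]^{k-2}$. With $\mathcal{R}_X := X\mathcal{R}$ we consider
$$\mathcal{M}(\mathcal{R}_X) := \sum_{\mathbf{x} \in \mathcal{R}_X \cap \Z^{k-1}} \tau_k(f(\mathbf{x})).$$
Let $g(n)$ be the proportion of $\mathbf{x} \in (\Z/n\Z)^{k-1}$ with $n \mid f(\mathbf{x})$; this is $\varrho(n)/n$ in the notation of \cite{Bl}. Define
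\begin{equation}\label{C}
C := \prod_p \Bigl(\sum_{a=0}^{\infty} \tau_{k-1}(p^{a}) g(p^{a})\Bigr)\Bigl(1 - \frac{1}{p}\Bigr)^{k-1}.
\end{equation}
The primes are taken in increasing order, and the (conditional) convergence of the product is proved in Section \ref{sec-main}.

\begin{theorem}\label{thm}
For every $\varepsilon > 0$ we have, as $X \to \infty$,
$$\mathcal{M}(\mathcal{R}_X) = \frac{C \vol(\mathcal{R})}{(k-1)!} X^{k-1} (\log X^k)^{k-1} + O_{f, \mathcal{R}, \varepsilon}\bigl(X^{k-1} (\log X)^{k-2+\varepsilon}\bigr).$$
\end{theorem}

Blomer \cite[Theorem 1]{Bl} proved this for $K/\Q$ Galois, with the larger exponent $k-1-\frac{1}{k-1}+\varepsilon$ in the error term, and he expected the Galois condition to be unnecessary. An asymptotic formula for $k=3$ had been obtained by Daniel for all irreducible binary cubic forms; see the introduction of \cite{Bl}. Balanced factorizations are also the obstacle for $\tau_2$ along binary quartic forms. There Daniel \cite{Da} bounded their contribution, and Leung and Pandey \cite{LP} recently evaluated it for $x_1^4 + x_2^4$.

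In \cite[Section 6]{Bl} the balanced range is estimated by counting lattice points for moduli up to $X^{k-1}$, where no logarithm may be lost. This takes an adapted form of a sieve bound of Wolke and a careful weighting of the prime ideals of higher degree. We never use such moduli. Instead we let $q$ be the least divisor of $n$ above a suitable power of $\log X$. By minimality, $q$ has only $O((\log X)^{\varepsilon})$ divisors. Any balanced factorization of $n$ can be made unbalanced by moving one of these divisors from one factor to another. Since $k \geq 3$, some factor is left untouched and remains close to $X$, and unbalanced factorizations with this property are rare. This is Lemma \ref{move}, which is the main new point.

After that, the lattice point count may lose any power of $\log X$, and crude bounds suffice. For this count we use the known device of summing over the shortest vectors of the lattices, as in Daniel \cite{Da}, the Type I estimate of Maynard \cite{Ma}, and \cite[Section 7]{Bl}. The main term is the volume of a polytope. No sieve, class group, units or contour integrals appear in the argument. Apart from textbook facts we quote only the Lipschitz principle \eqref{lipschitz} and Mertens' formula for $K$.

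\medskip

\textbf{Notation:} Throughout,
$$d := k-1, \qquad L := \log X, \qquad \tau := \tau_2,$$
and $X$ is large. Implied constants may depend on $K$, its basis, $\mathcal{R}$ and $\varepsilon$. We regard $\Z^d$ as a subset of $\mathcal{O}_K$ via $\mathbf{x} \mapsto \sum x_i\omega_i$; in particular $f(\mathbf{x}) \neq 0$ for $0 \neq \mathbf{x} \in \Z^d$. We write $N$ for the norm, $a_K(n)$ for the number of integral ideals of norm $n$, and $\kappa$ for the residue of $\zeta_K$ at $1$. The Euclidean length is $\|\cdot\|$. For $\mathbf{u} \in [0,\infty)^d$ we put $|\mathbf{u}| := u_1 + \cdots + u_d$, and for $\mathbf{n} \in \N^d$ we put $\log \mathbf{n} := (\log n_1, \ldots, \log n_d)$.

\section{Local densities}

By the Chinese remainder theorem $g$ is multiplicative. We estimate it at prime powers by viewing $f$ as a monic polynomial in $x_1$.

\begin{lemma}\label{local}
For primes $p$ and $a \geq 2$ we have
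$$g(p) = \frac{a_K(p)}{p} + O(p^{-2}), \qquad g(p^a) \ll p^{-\max(2,\, a/k)}.$$
\end{lemma}

\textbf{Proof.} For $\mathbf{y} = (x_2, \ldots, x_d)$ put $\theta = x_2\omega_2 + \cdots + x_d\omega_d$ and
$$F_{\mathbf{y}}(t) := f(t, \mathbf{y}) = \prod_{\sigma : K \to \mathbb{C}} (t + \theta^{\sigma}).$$
Two distinct embeddings agree only on a subfield of degree at most $k/2 < d$, so they differ on one of $\omega_2, \ldots, \omega_d$. Hence the discriminant $\delta(\mathbf{y})$ of $F_{\mathbf{y}}$ is a non-zero polynomial in $\mathbf{y}$ with integer coefficients, and $p \mid \delta(\mathbf{y})$ holds for a proportion $O(1/p)$ of all $\mathbf{y}$. As $F_{\mathbf{y}}$ has at most $k$ roots modulo $p$, these $\mathbf{y}$ contribute $O(p^{-2})$ to each of $g(p)$ and $g(p^2)$.

If $p \nmid \delta(\mathbf{y})$, then $K = \Q(\theta)$ and $p \nmid [\mathcal{O}_K : \Z[\theta]]$. By Dedekind's factorization theorem $F_{\mathbf{y}}$ has exactly $a_K(p) \leq k$ roots modulo $p$. They are simple, so each lifts uniquely to a root modulo $p^2$. This gives the formula for $g(p)$, and also $g(p^a) \leq g(p^2) \ll p^{-2}$.

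Finally, if $p^a \mid F_{\mathbf{y}}(t)$, then $|t - \alpha|_p \leq p^{-a/k}$ for one of the $k$ roots $\alpha \in \overline{\Q}_p$ of $F_{\mathbf{y}}$. This confines $t$ to at most $k$ classes modulo $p^{\lceil a/k \rceil}$, whence $g(p^a) \leq kp^{-a/k}$. \qed

\section{A divisor bound}

We need the familiar estimate $\sum_{n \leq V} \tau(n)^c \ll_c V (\log V)^{O_c(1)}$ and its analogue for the values of $f$. Bounds of this kind go back to van der Corput \cite{vdC}, and the proof below follows the idea of Landreau \cite{Lu}.

\begin{lemma}\label{corput}
For $c \geq 1$ and $V \geq 2$ we have
$$\sum_{\substack{\mathbf{v} \in \Z^d \\ 0 < \|\mathbf{v}\| \leq V}} \tau(|f(\mathbf{v})|)^c \ll_c V^d (\log V)^{O_c(1)}.$$
\end{lemma}

\textbf{Proof.} There is an integer $b \ll 1$ such that $m = |f(\mathbf{v})| \leq V^b$ for all $\mathbf{v}$ in the sum. Write $m$ as a product of as few factors as possible, each of which is prime or at most $V$. Any two of them have product greater than $V$, so there are at most $2b+1$ factors. Since $\tau(m_1m_2) \leq \tau(m_1)\tau(m_2)$, it follows that
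$$\tau(m)^c \ll_c \sum_{n \mid m,\ n \leq V} \tau(n)^{c(2b+1)}.$$
Each $n \leq V$ divides $f(\mathbf{v})$ for $O(V^d g(n))$ of our vectors. By Lemma \ref{local} the sum is therefore
$$\ll_c V^d \sum_{n \leq V} \tau(n)^{c(2b+1)} g(n) \leq V^d \prod_{p \leq V} \Bigl(1 + \frac{O_c(1)}{p}\Bigr) \ll_c V^d (\log V)^{O_c(1)},$$
as claimed. \qed

\section{Counting lattice points}

Let $\Lambda \subseteq \R^d$ be a lattice of rank $d$ whose non-zero vectors have length at least $\lambda$. The Lipschitz principle \cite[Lemma 2]{MV} states that, uniformly in $\Lambda$,
\begin{equation}\label{lipschitz}
\#(\Lambda \cap \mathcal{R}_X) = \frac{\vol(\mathcal{R}) X^d}{\det \Lambda} + O\Bigl(\Bigl(1 + \frac{X}{\lambda}\Bigr)^{d-1}\Bigr).
\end{equation}
(A reduced basis provides a linear map of norm $O(1/\lambda)$ taking $\Lambda$ to $\Z^d$, and the image of the boundary of $\mathcal{R}_X$ meets $O((1+X/\lambda)^{d-1})$ cells of $\Z^d$.) We apply this to the remainders
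$$r(n) := \#\{\mathbf{x} \in \mathcal{R}_X \cap \Z^d : n \mid f(\mathbf{x})\} - g(n) \vol(\mathcal{R}) X^d.$$

\begin{lemma}\label{level}
There is a constant $A > 0$ such that for $D := (X/L^A)^d$ we have
$$\sum_{n \leq D} \tau_d(n) |r(n)| \ll X^d.$$
\end{lemma}

\textbf{Proof.} Let $\mathcal{I}_n$ be the set of ideals $\mathfrak{a} \mid (n)$ all of whose elements have norm divisible by $n$. For $\alpha, \beta \in \mathcal{O}_K$ we have $N(\alpha\mathbf{x} + \beta n) \equiv N(\alpha) f(\mathbf{x}) \pmod{n}$. Thus $n \mid f(\mathbf{x})$ if and only if the ideal $(\mathbf{x}, n)$ belongs to $\mathcal{I}_n$. Detecting $(\mathbf{x}, n) = \mathfrak{a}$ with the M\"obius function of $K$, we find
\begin{equation}\label{moebius}
\mathbf{1}_{n \mid f(\mathbf{x})} = \sum_{\mathfrak{a} \in \mathcal{I}_n} \ \sum_{\mathfrak{b} :\, \mathfrak{a}\mathfrak{b} \mid (n)} \mu(\mathfrak{b}) \mathbf{1}_{\mathbf{x} \in \mathfrak{a}\mathfrak{b}}.
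\end{equation}
The ideal $(p)$ is a product of at most $k$ prime ideals, so $(n)$ has at most $\tau(n)^k$ divisors and the sum has at most $\tau(n)^{2k}$ terms. Each $\Lambda = \Z^d \cap \mathfrak{a}\mathfrak{b}$ is a lattice containing $n\Z^d$. It lies in $\mathfrak{a} \in \mathcal{I}_n$, so its non-zero vectors have length at least
$$\lambda(n) := \min\{\|\mathbf{v}\| : 0 \neq \mathbf{v} \in \Z^d,\ n \mid f(\mathbf{v})\}.$$
Averaging \eqref{moebius} over $\mathbf{x}$ modulo $n$ shows that the numbers $\mu(\mathfrak{b})/\det\Lambda$ add up to $g(n)$. Hence \eqref{lipschitz} and $\tau_d(n) \leq \tau(n)^k$ give
$$\tau_d(n) |r(n)| \ll \tau(n)^{3k} \bigl(1 + X/\lambda(n)\bigr)^{d-1}.$$

Let $2 \leq V \leq X$ and sum over $n \leq V^d$. Either $\lambda(n) > V$, or $n$ divides $f(\mathbf{v})$ for some $\mathbf{v}$ of length $\lambda(n) \leq V$. Therefore
\begin{align*}
\sum_{n \leq V^d} \tau_d(n) |r(n)| &\ll \Bigl(\frac{X}{V}\Bigr)^{d-1} \sum_{n \leq V^d} \tau(n)^{3k} + X^{d-1} \sum_{0 < \|\mathbf{v}\| \leq V} \frac{\tau(|f(\mathbf{v})|)^{3k+1}}{\|\mathbf{v}\|^{d-1}} \\
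&\ll X^{d-1} V L^{A}
\end{align*}
for some constant $A > 0$, by Lemma \ref{corput} on dyadic ranges. Now take $V = X/L^A$. \qed

\section{Balanced factorizations}

For $P \subseteq \R^d$ let $\tau_k(n; P)$ be the number of factorizations $n = n_1 \cdots n_k$ with $(\log n_1, \ldots, \log n_d) \in P$. With $A$ and $D$ as in Lemma \ref{level} we put $\Delta := 2X^d/D = 2L^{Ad}$ and
\begin{align*}
S &:= \{\mathbf{u} \in [0,\infty)^d : |\mathbf{u}| \leq \log D\}, \\
Q(t) &:= \{\mathbf{u} \in [0,\infty)^d : u_i \leq t - |\mathbf{u}| \text{ for } 1 \leq i \leq d\}.
\end{align*}
The set $S$ describes the range covered by Lemma \ref{level}, and $Q(\log n)$ describes the condition that $n_k$ is a largest factor. We bound $\tau_k$ from both sides using only the following three subsets of $S$:
$$P^{\pm} := S \cap Q(kL \pm 1), \qquad B := \{\mathbf{u} \in S : |u_2 - L| \leq k \log \Delta\}.$$

\begin{lemma}\label{move}
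For every integer $n$ with $X^k \leq n \leq 2X^k$ we have
$$k\,\tau_k(n; P^-) \leq \tau_k(n) \leq k\,\tau_k(n; P^+) + O\bigl(L^{\varepsilon} \tau_k(n; B)\bigr).$$
\end{lemma}

\textbf{Proof.} Note that $kL - 1 < \log n < kL + 1$. In a factorization counted by $\tau_k(n; P^-)$ the factor $n_k$ is strictly larger than all the others, so the lower bound follows by symmetry.

For the upper bound we observe that
\begin{equation}\label{large}
n_k \geq X\Delta \quad \Longrightarrow \quad n_1 \cdots n_d \leq D.
\end{equation}
Hence, again by symmetry, at most $k\,\tau_k(n; P^+)$ factorizations have a factor exceeding $X\Delta$. The remaining ones are balanced, in the sense that
\begin{equation}\label{balanced}
X\Delta^{1-k} \leq n_i \leq X\Delta \qquad (1 \leq i \leq k).
\end{equation}

Let $q$ be the least divisor of $n$ with $q \geq \Delta^{k^2}$; it exists because $X$ is large. If $p$ is a prime factor of $q$, then $q/p < \Delta^{k^2} = L^{O(1)}$, and the divisor bound gives
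$$\tau(q) \leq 2\tau(q/p) \ll L^{\varepsilon}.$$
In any factorization of $n$, the number $q$ divides $\prod_i \gcd(q, n_i)$, so $\gcd(q, n_i) \geq \Delta^k$ for some $i$. At the cost of a factor $k\tau(q)$, it therefore suffices to count the balanced factorizations with $m \mid n_1$, where $m \geq \Delta^k$ is a fixed divisor of $q$. To these we apply the injective map
$$(n_1, n_2, \ldots, n_{k-1}, n_k) \longmapsto (n_1/m,\, n_2, \ldots, n_{k-1},\, mn_k).$$
By \eqref{balanced} the new last factor is at least $X\Delta$, so \eqref{large} applies to the new factorization. Since $k \geq 3$, its second factor is unchanged and still satisfies \eqref{balanced}. It is therefore counted by $\tau_k(n; B)$. \qed

\section{The main term}\label{sec-main}

It remains to sum $g$ over polytopes. We do this by the usual convolution method, comparing $g(n)$ with $a_K(n)/n$.

\begin{lemma}\label{volume}
Uniformly for $T \geq 1$ and compact convex sets $P \subseteq [0,T]^d$ we have
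$$\sum_{\log \mathbf{n} \in P} g(n_1 \cdots n_d) = C \vol(P) + O(T^{d-1}).$$
\end{lemma}

\textbf{Proof.} Recall that $\sum_{m \leq y} a_K(m) = \kappa y + O(y^{1-1/k})$, see \cite[Chapter VI, \S 3]{La}. By partial summation, $\sum_{\log m \in I} a_K(m)/m = \kappa \vol(I) + O(1)$ for every interval $I \subseteq [0,T]$. As $P$ meets every line in an interval, we may replace sums by integrals one variable at a time. Each step costs $O(1)$ times the total mass $O(T^{d-1})$ of the other variables, and so
\begin{equation}\label{model}
\sum_{\log \mathbf{m} \in P} \ \prod_{i=1}^d \frac{a_K(m_i)}{m_i} = \kappa^d \vol(P) + O(T^{d-1}).
\end{equation}

Next we write
\begin{equation}\label{conv}
g(n_1 \cdots n_d) = \sum_{l_1m_1 = n_1} \cdots \sum_{l_dm_d = n_d} h(\mathbf{l}) \prod_{i=1}^d \frac{a_K(m_i)}{m_i},
\end{equation}
where $h$ is the multiplicative function on $\N^d$ with Euler factors
\begin{equation}\label{euler}
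\sum_{\nu} h(p^{\nu_1}, \ldots, p^{\nu_d}) \mathbf{z}^{\nu} = \Bigl(\sum_{\nu} g(p^{|\nu|}) \mathbf{z}^{\nu}\Bigr) \prod_{i=1}^d \prod_{\mathfrak{p} \mid p} \Bigl(1 - \Bigl(\frac{z_i}{p}\Bigr)^{\deg \mathfrak{p}}\Bigr).
\end{equation}
Here $\nu$ runs over $\Z_{\geq 0}^d$ and $\mathbf{z}^{\nu} = z_1^{\nu_1} \cdots z_d^{\nu_d}$. The double product is a polynomial with $O(1)$ terms, whose coefficients in degree $j$ are $O(p^{-j})$. Thus the coefficients of \eqref{euler} are $g(p) - a_K(p)/p$ in degree $1$, and $\ll \max_{0 \leq j \leq a} g(p^{a-j}) p^{-j}$ in degree $a \geq 2$. By Lemma \ref{local} they are $\ll p^{-\max(2,\, a/k)}$ in every degree $a \geq 1$. Consequently
\begin{equation}\label{hsum}
\sum_{\mathbf{l} \in \N^d} |h(\mathbf{l})| (l_1 \cdots l_d)^{\frac{1}{4k}} \leq \prod_p \Bigl(1 + O\Bigl(\sum_{a \geq 1} (a+1)^d p^{-\frac{3}{4}\max(2,\, a/k)}\Bigr)\Bigr) < \infty,
\end{equation}
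because the inner sum is $O(p^{-3/2})$. Setting all $z_i = 1$ in \eqref{euler}, we get
$$\sum_{\mathbf{l} \in \N^d} h(\mathbf{l}) = \prod_p \Bigl(\sum_{a \geq 0} \tau_d(p^a) g(p^a)\Bigr) \prod_{\mathfrak{p} \mid p} \Bigl(1 - \frac{1}{N\mathfrak{p}}\Bigr)^d.$$
Mertens' formula \cite[Theorem 2]{Ro} states that $\prod_{N\mathfrak{p} \leq y} (1 - 1/N\mathfrak{p})^{-1} \sim e^{\gamma} \kappa \log y$. The prime ideals of degree at least $2$ contribute a convergent product, so the same formula holds with $\mathfrak{p}$ running over the prime ideals above all $p \leq y$. Comparing it with the formula for $\Q$, we see that \eqref{C} converges and that $C = \kappa^d \sum_{\mathbf{l}} h(\mathbf{l})$.

Now insert \eqref{conv}, and for each $\mathbf{l}$ apply \eqref{model} to $(P - \log \mathbf{l}) \cap [0,\infty)^d$. This is a compact convex subset of $[0,T]^d$ of volume $\vol(P) + O(T^{d-1} \log(l_1 \cdots l_d))$. We obtain
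$$\sum_{\log \mathbf{n} \in P} g(n_1 \cdots n_d) = \sum_{\mathbf{l} \in \N^d} h(\mathbf{l}) \Bigl(\kappa^d \vol(P) + O\bigl(T^{d-1} \log(2l_1 \cdots l_d)\bigr)\Bigr),$$
and the lemma follows from \eqref{hsum}. \qed

\medskip

\textbf{Proof of Theorem \ref{thm}.} Let $P$ be a compact convex subset of $S \subseteq [0, dL]^d$. Interchanging the summations and using Lemmas \ref{level} and \ref{volume}, we have
\begin{equation}\label{final}
\begin{split}
\sum_{\mathbf{x} \in \mathcal{R}_X \cap \Z^d} \tau_k(f(\mathbf{x}); P) &= \sum_{\log \mathbf{n} \in P} \bigl(g(n_1 \cdots n_d) \vol(\mathcal{R}) X^d + r(n_1 \cdots n_d)\bigr) \\
&= C \vol(\mathcal{R}) \vol(P) X^d + O(X^d L^{d-1}).
\end{split}
\end{equation}

We need the volumes of $B$ and $P^{\pm}$. Clearly $\vol(B) \ll L^{d-1} \log L$. The simplex $\{\mathbf{u} \in [0,\infty)^d : |\mathbf{u}| \leq t\}$ has volume $t^d/d!$. It splits into $k$ parts according to which of $u_1, \ldots, u_d, t - |\mathbf{u}|$ is largest. By symmetry these parts have equal volume, and one of them is $Q(t)$, so $\vol(Q(t)) = t^d/k!$. Adding the inequalities that define $Q(t)$ gives $|\mathbf{u}| \leq dt/k$. Hence $Q(kL \pm 1) \setminus S$ lies in the slab $\log D < |\mathbf{u}| \leq dL + 1$ of width $O(\log L)$, and
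$$\vol(P^{\pm}) = \frac{(kL)^d}{k!} + O(L^{d-1} \log L).$$

Since $X^k \leq f(\mathbf{x}) \leq 2X^k$ on $\mathcal{R}_X$, we may apply Lemma \ref{move} to $n = f(\mathbf{x})$ and sum over $\mathbf{x}$. By \eqref{final} this gives
$$\mathcal{M}(\mathcal{R}_X) = \frac{C \vol(\mathcal{R})}{(k-1)!} X^d (kL)^d + O\bigl(X^d L^{d-1+\varepsilon} \log L\bigr).$$
As $d = k-1$, $kL = \log X^k$ and $\varepsilon > 0$ is arbitrary, the theorem follows. \qed

\end{document}
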